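\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}_\mu}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title[Short Proofs of Stability and Instability]{Short Proofs of Nonlinear Stability and Instability\\ for the Compressible Euler-Riesz Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the nonlinear instability and stability theorems of Carrillo, Charles, Chen, and Yuan for the attractive compressible Euler-Riesz equations. In the mass-supercritical range, two scalings and the virial identity show that the support expands. No ground state has to be constructed, and the expansion turns out to be at least linear in time. For general pressure laws, one inequality, obtained by averaging over the translates of a ball, replaces the concentration-compactness theorem in the proof of orbital stability. Finally, we derive the finite-time relative entropy bound from the energy inequality and the continuity equation, with no entropy condition or higher integrability.
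\end{abstract}
\maketitle

\section{Introduction}

We study the attractive compressible Euler-Riesz equations (CEREs)
\begin{equation}\label{CERE}
\begin{cases}
\partial_t\rho+\operatorname{div}\M=0,\\[1mm]
\partial_t\M+\operatorname{div}\Big(\dfrac{\M\otimes\M}{\rho}\Big)+\nabla p(\rho)+\rho\nabla(\Phi_\alpha*\rho)=0,
\end{cases}
\qquad \Phi_\alpha(x)=-\frac{|x|^{-\alpha}}{\alpha},
\end{equation}
for the density $\rho\ge0$ and the momentum $\M$ of a gas in $\R^n$, where $n\ge2$ and $\alpha\in(0,n)$. The choice $\alpha=n-2$ gives the Euler-Poisson model of a gaseous star. The balance between pressure and attraction is governed by the energy-critical and mass-critical exponents
\[
q_0:=\frac{2n}{2n-\alpha},\qquad q:=\frac{n+\alpha}{n},\qquad 1<q_0<q<2 .
\]

For the Euler-Poisson system with $n=3$ and $p=a_0\rho^\gamma$, Rein \cite{Rein} proved that the energy minimizers are conditionally stable when $\gamma>\frac43$, and Luo-Smoller \cite{LS} treated rotating stars. Deng-Liu-Yang-Yao \cite{DLYY} showed by a virial argument that solutions of positive energy expand when $\gamma\ge\frac43$. For $\gamma\in(\frac65,\frac43)$, Jang \cite{Jang} proved nonlinear instability. In the same range, Cheng-Cheng-Lin \cite{CCL} adapted the method of Berestycki-Cazenave \cite{BC} to find an invariant set of expanding solutions near the Lane-Emden stars; see \cite{Cao} for the viscous problem.

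Carrillo-Charles-Chen-Yuan \cite{CCCY} extended this theory to CEREs. The two results named in their title are the instability for $q_0<\gamma<q$ \cite[Theorem 2.8]{CCCY} and the orbital stability for general pressure laws \cite[Theorem 2.9]{CCCY}. They supplement the latter with a relative entropy bound \cite[Theorem 2.11]{CCCY}. Charles \cite{Charles} and Chen-Yuan \cite{CY} have since carried these methods over to rotating stars. In this paper, we reprove all three theorems in full, by three independent arguments. Apart from textbook analysis, we use only the Young and Hardy-Littlewood-Sobolev (HLS) inequalities. We do not treat the growth estimates for $\gamma\ge q$ or the construction of weak solutions \cite[Theorems 2.6 and 2.18]{CCCY}.

\smallskip
The instability proof in \cite{CCCY} first constructs a ground state, by rearrangement, compact fractional Sobolev embeddings, and bounds on the radial kernel. It then uses the Euler-Lagrange equation, the concavity of the energy along dilations, and a dichotomy for the virial functional. We observe that only the \emph{value} of the constrained infimum matters, and that scaling gives all that is needed about it. The ratio of potential to internal energy is then trapped below its critical value. If the kinetic term is kept in the virial identity, the second moment is uniformly convex in time, and the proof ends there. The trapping is modeled on the argument of Kenig-Merle \cite{KM} and Holmer-Roudenko \cite{HR} for Schr\"odinger equations; see \cite{CW,BB} for related thresholds in aggregation-diffusion. We obtain linear growth of the support, whereas \cite{CCCY} gives growth along a sequence of times. In the Newtonian case, linear growth is stated in \cite{CCL}.

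\smallskip
The stability proof in \cite{CCCY} follows the scheme of Cazenave-Lions \cite{CL} and Rein \cite{Rein}, as does ours. Its core, the compactness of minimizing sequences, is quoted there from Lions \cite[Theorem II.2 and Corollary II.1]{Lions}; another route goes through symmetrization \cite{BG}. We prove compactness directly. Restricting a density to a ball and averaging over the center shows at once that a near-minimizer has nearly all its mass in one ball (Lemma \ref{ball}). There is no need to exclude vanishing and dichotomy separately, or to rearrange. The mass scaling in this lemma is classical \cite{Lions,Rein}, and the averaging is borrowed from the sliding method for Coulomb systems \cite{CLY,GS}. The use of strict convexity to get strong convergence is also standard; see \cite{Visintin}.

\smallskip
The relative entropy bounds in \cite{CCCY,CY} rest on a localized entropy inequality and on weighted estimates for the force. We keep the functional introduced in \cite{CCCY}, but split the kernel instead. The singular part is absorbed, and the smooth part is an admissible test function in the continuity equation. Several hypotheses then become unnecessary.

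\smallskip
Section \ref{sec2} contains the notation and the statements. Instability is proved in Section \ref{sec3}, and the two stability theorems in Section \ref{sec4}. Appendix \ref{app} records the convolution inequalities.

\section{Preliminaries and Main Theorems}\label{sec2}

\subsection{Energies and Solutions}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^n)$, and integrals without a domain are over $\R^n$. Let $h(r):=r\int_0^r p(s)s^{-2}\dd s$. The internal, potential, and free energies are
\[
U(\varrho):=\int h(\varrho)\dd x,\qquad
W(f):=\frac1{2\alpha}\iint\frac{f(x)f(y)}{|x-y|^\alpha}\dd x\dd y,\qquad
\G:=U-W .
\]
For a solution of \eqref{CERE}, the mass, kinetic energy, and total energy are
\[
M:=\int\rho_0\dd x>0,\qquad K(t):=\frac12\int\frac{|\M|^2}{\rho}\dd x,\qquad E(t):=K(t)+\G(\rho(t)).
\]

As in \cite[Sections 3--4]{CCCY}, a \emph{classical solution} is global in time, has compactly supported density, and is regular enough up to the vacuum boundary to justify differentiating the integrals below and integrating by parts. Its mass and its energy $E$ are conserved. We set $R(t):=\sup\{|x|:\rho(t,x)>0\}$.

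\emph{Finite-energy solutions} are those of \cite[Definition 2.17]{CCCY}. We use only the following parts of that definition:
\begin{enumerate}
\item[(a)] $\rho\ge0$, $\M=0$ where $\rho=0$, and $\|\rho\|_1$, $K$, $U(\rho)$ are finite at $t=0$ and essentially bounded on bounded time intervals;
\item[(b)] $E(t)\le E(0)$ for a.e.\ $t>0$;
\item[(c)] the continuity equation, with datum $\rho_0$, holds against compactly supported $C^1$ test functions.
\end{enumerate}
By (c), for all $t$ outside a null set and all $\varphi\in C^1(\R^n)$ with $\varphi$ and $\nabla\varphi$ bounded,
\begin{equation}\label{cont}
\int(\rho(t)-\rho_0)\varphi\dd x=\int_0^t\!\!\int\M\cdot\nabla\varphi\dd x\dd\tau .
\end{equation}
Indeed, this holds first for a countable dense family in $C^1_{\rm c}$. It extends by approximation and cut-off, since $\|\M\|_1^2\le2K\|\rho\|_1$. Taking $\varphi=1$ shows that the mass is conserved.

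\subsection{Instability in the Polytropic Case}
Let $p=a_0\rho^\gamma$ with $a_0>0$ and $q_0<\gamma<q$. Put
\[
\beta:=n(\gamma-1)\in(0,\alpha),\qquad A:=n+\alpha-n\gamma>0,\qquad B:=(2n-\alpha)\gamma-2n>0,
\]
so that $A+B=(n-\alpha)(\gamma-1)$. Define $Q:=\beta U-\alpha W$ and
\[
\mathcal K:=\{\varrho\in L^1\cap L^\gamma:\ \varrho\ge0,\ \varrho\not\equiv0,\ Q(\varrho)=0\},\qquad
\ell_1:=\inf_{\varrho\in\mathcal K}\big(\G(\varrho)+\|\varrho\|_1\big).
\]
Since
\begin{equation}\label{GQ}
\G=\Big(1-\frac\beta\alpha\Big)U+\frac Q\alpha,
\end{equation}
we have $\ell_1\ge0$, and data with $Q(\rho_0)>0$ have positive energy.

\begin{theorem}[Instability]\label{inst}
Let $\alpha\in(0,n)$ and $q_0<\gamma<q$. Let $(\rho,\M)$ be a classical solution of \eqref{CERE} with $Q(\rho_0)>0$ and
\begin{equation}\label{threshold}
M<\Big(\frac AB\Big)^{\frac AB}\Big(\frac{\ell_1B}{A+B}\Big)^{\frac{A+B}{B}}E^{-\frac AB}.
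\end{equation}
Then $R(t)\to\infty$ as $t\to\infty$. More precisely, $\liminf_{t\to\infty}R(t)/t\ge(2E/M)^{1/2}$.
\end{theorem}

These are exactly the hypotheses of \cite[Theorem 2.8]{CCCY}, whose conclusion is that $R(t_m)\to\infty$ along some sequence $t_m\to\infty$.

\subsection{Stability of Steady States}
Let $C_*$ be the best constant in \eqref{HLSv}. We assume that $p:[0,\infty)\to[0,\infty)$ is continuous, that it is $C^1$ with $p'>0$ on $(0,\infty)$, and that
\begin{equation}\label{mass}
2n\limsup_{r\to0}\frac{p(r)}{r^q}<C_*M^{1-\frac\alpha n}<2n\liminf_{r\to\infty}\frac{p(r)}{r^q}.
\end{equation}
Set
\[
X_M:=\{\varrho\in L^1\cap L^q:\ \varrho\ge0,\ \|\varrho\|_1=M\},\qquad g:=\inf_{X_M}\G .
\]
Expanding the quadratic form $W$ gives two expressions for the relative free energy:
\begin{equation}\label{d}
d(\varrho,\bar\rho):=U(\varrho)-U(\bar\rho)+\int(\varrho-\bar\rho)\,\Phi_\alpha*\bar\rho\dd x
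=\G(\varrho)-\G(\bar\rho)+W(\varrho-\bar\rho).
\end{equation}
The distance of a solution from $(\bar\rho,0)$ is measured by
\[
\mathcal D(t;\bar\rho):=d(\rho(t),\bar\rho)+\|\rho(t)-\bar\rho\|_{q_0}^2+K(t).
\]

\begin{theorem}[Stability]\label{stab}
Let $\alpha\in(0,n)$, and let $p$ and $M$ be as above. Then $\G$ has a minimizer in $X_M$. Moreover, for every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\bar\rho$ is a minimizer and $(\rho,\M)$ is a finite-energy solution of mass $M$ with $\mathcal D(0;\bar\rho)<\delta$, then for a.e.\ $t>0$ there is a minimizer $\bar\rho_t$ such that $\mathcal D(t;\bar\rho_t)<\varepsilon$.
\end{theorem}

Condition \eqref{mass} restates the two mass bounds of \cite[Theorem 2.9]{CCCY}. That theorem also assumes that the minimizer is unique up to translation. In this case $\bar\rho_t=\bar\rho(\cdot+y(t))$, which is its conclusion.

For the quantitative bound, let $p=a_0\rho^\gamma$. Let $\bar\rho\ge0$ be a bounded, compactly supported steady state such that, for some $\mu>0$, the function $V:=\mu+\Phi_\alpha*\bar\rho$ satisfies
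\begin{equation}\label{EL}
V=-h'(\bar\rho)\quad\text{a.e. on }\{\bar\rho>0\},\qquad V\ge0\quad\text{a.e. on }\{\bar\rho=0\}.
\end{equation}
The effective relative entropy of \cite{CCCY} is
\[
\E(t):=K(t)+\int\big(h(\rho)-h(\bar\rho)+V(\rho-\bar\rho)\big)(t,x)\dd x .
\]

\begin{theorem}[Relative Entropy Bound]\label{rel}
Let $\alpha\in(0,n)$ and $q<\gamma\le2$. Every finite-energy solution satisfies
\[
\E(t)\le9e^{Ct}\E(0)\qquad\text{for a.e. }t>0,
\]
where $C$ depends only on $n,\alpha,\gamma,a_0,\bar\rho,\mu$, and an upper bound for $\E(0)$.
\end{theorem}

This contains \cite[Theorem 2.11]{CCCY}, which also requires $\alpha<n-1$, $\gamma>\frac{3n}{3n-2(\alpha+1)}$, a local entropy inequality, and the space-time integrability of $\rho^{(3\gamma-1)/2}$ and $|\M|^3/\rho^2$.

\section{Instability in the Mass-Supercritical Range}\label{sec3}

Let $H(t):=\int\rho|x|^2\dd x$, so that $H'=2\int x\cdot\M\dd x$. Since $x\cdot\nabla\Phi_\alpha(x)=|x|^{-\alpha}$ and $\nabla\Phi_\alpha$ is odd, exchanging the two variables gives
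\[
\int\rho\,x\cdot\nabla(\Phi_\alpha*\rho)\dd x=\alpha W(\rho).
\]
When $\alpha\ge n-1$, the force is a principal value; one makes the exchange on $\{|x-y|>\eta\}$ and lets $\eta\to0$. As $n\int p(\rho)\dd x=\beta U(\rho)$, the momentum equation yields the virial identity
\begin{equation}\label{virial}
H''=4K+2Q(\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{inst}]
We proceed in four steps. The first three already give \cite[Theorem 2.8]{CCCY}, and the fourth only improves the constant.

\smallskip
{\bf 1.} We claim that
\[
0<E<D:=\inf\{\G(\varrho):\ \varrho\in\mathcal K,\ \|\varrho\|_1=M\}.
\]
The scaling $\varrho\mapsto s^{n-\alpha}\varrho(s^{2-\gamma}\,\cdot)$ multiplies both $U$ and $W$ by $s^B$, and the mass by $s^{-A}$. It therefore preserves $\mathcal K$, and
\[
\ell_1\le s^BD+s^{-A}M\qquad\text{for all }s>0 .
\]
On the other hand, \eqref{threshold} is a rearrangement of the inequality
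\[
\min_{s>0}\big(s^BE+s^{-A}M\big)=(A+B)\Big(\frac EA\Big)^{\frac A{A+B}}\Big(\frac MB\Big)^{\frac B{A+B}}<\ell_1 .
\]
Comparing the two at the minimizing $s$ proves the claim.

\smallskip
{\bf 2.} Write $U,W,Q,\G$ for the values at $\rho(t)$. Let $w:=\alpha W/(\beta U)>0$, so that $Q=\beta(1-w)U$. The dilation $\lambda^n\rho(t,\lambda\,\cdot)$ preserves the mass and multiplies $U$ and $W$ by $\lambda^\beta$ and $\lambda^\alpha$. It lies in $\mathcal K$ when $\lambda^{\alpha-\beta}=1/w$. Applying \eqref{GQ} first to this dilation and then to $\rho(t)$, we find that, whenever $Q\ge0$,
\[
D\,w^{\frac\beta{\alpha-\beta}}\le\Big(1-\frac\beta\alpha\Big)U\le\G\le E .
\]
Thus $Q\ge0$ implies $w\le w_*:=(E/D)^{(\alpha-\beta)/\beta}<1$. In particular, $Q$ never vanishes. Being continuous in $t$ and initially positive, it stays positive. Hence
\begin{equation}\label{trap}
Q\ge\delta U\quad\text{for all }t\ge0,\qquad\text{where }\delta:=\min\{1,\beta(1-w_*)\}>0 .
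\end{equation}

\smallskip
{\bf 3.} By \eqref{virial} and \eqref{trap}, $H''\ge2\delta(K+U)\ge2\delta E$. Therefore
\[
MR(t)^2\ge H(t)\ge H(0)+H'(0)t+\delta Et^2,
\]
and $R(t)$ grows at least linearly.

\smallskip
{\bf 4.} We use the classical pseudo-conformal functional (cf.\ \cite{Chemin})
\[
J:=H-tH'+2Et^2=\int\Big|\sqrt\rho\,x-t\frac{\M}{\sqrt\rho}\Big|^2\dd x+2t^2\G\ \ge\ 2t^2\G\ \ge\ 0 .
\]
Since $Q\ge\delta U\ge\delta\G$, identity \eqref{virial} gives
\[
J'=t(4\G-2Q)\le(4-2\delta)t\G\le(2-\delta)\frac Jt .
\]
Hence $J(t)\le J(1)t^{2-\delta}$ for $t\ge1$, and $(H/t)'=2E-J/t^2\to2E$. It follows that $H(t)/t^2\to2E$. As $H\le MR^2$, the proof is complete.
\end{proof}

\begin{remark}
Steps 2--4 use only that $Q(\rho_0)>0$ and $E<D$. Let $\bar\rho$ be a ground state in the sense of \cite{CCCY}, that is, a minimizer of $\G+\mu\|\cdot\|_1$ on $\mathcal K$. Then $\G(\bar\rho)=D$ for $M=\|\bar\rho\|_1$. The data $(\lambda^n\bar\rho(\lambda\,\cdot),0)$ satisfy both conditions for every $\lambda\in(0,1)$, and they tend to $(\bar\rho,0)$ as $\lambda\uparrow1$. In this sense $\bar\rho$ is unstable.
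\end{remark}

\begin{remark}
Step 4 and \eqref{GQ} give $U=O(t^{-\delta})$, so $Q(\rho(t))\to0$. Thus $Q$ alone has no positive lower bound, and it is essential to keep $K$ in \eqref{virial}.
\end{remark}

\section{Stability for General and Polytropic Pressure Laws}\label{sec4}

\subsection{Minimizers of the Free Energy}
Assume the hypotheses of Theorem \ref{stab}. The function $h$ is continuous and nonnegative, with $h(0)=0$. It is strictly convex because $h''(r)=p'(r)/r$. Put $b:=\frac1{2\alpha}C_*M^{1-\alpha/n}$. Since $q-1=\alpha/n$, integrating \eqref{mass} gives constants $b_-<b<b_+$ and $r_0,C_0>0$ such that
\begin{equation}\label{hb}
h(r)\le b_-r^q\quad\text{for }r\le r_0,\qquad h(r)\ge b_+r^q-C_0r\quad\text{for all }r\ge0 .
\end{equation}

\begin{lemma}\label{neg}
We have $-\infty<g<0$, and minimizing sequences are bounded in $L^q$.
\end{lemma}

\begin{proof}
By \eqref{HLSv} and \eqref{hb}, $\G(\varrho)\ge(b_+-b)\|\varrho\|_q^q-C_0M$ on $X_M$. This gives both $g>-\infty$ and the $L^q$ bound.

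Since $C_*$ is optimal, some $\varrho\in X_M$ satisfies $W(\varrho)>b_-\|\varrho\|_q^q$. After truncating $\varrho$ and renormalizing its mass, we may take it bounded. For small $\lambda>0$ we then have $\lambda^n\varrho\le r_0$, and so
\[
g\le\G(\lambda^n\varrho(\lambda\,\cdot))\le\lambda^\alpha\big(b_-\|\varrho\|_q^q-W(\varrho)\big)<0 .\qedhere
\]
\end{proof}

The next inequality takes the place of concentration-compactness.

\begin{lemma}\label{ball}
For every $\varrho\in X_M$ with $U(\varrho)<\infty$ and every $R>0$,
\begin{equation}\label{key}
\Big(\frac1M\sup_{z\in\R^n}\int_{B_R(z)}\varrho\dd x\Big)^{1-\frac\alpha n}
\ge1-\frac1{|g|}\Big(\G(\varrho)-g+\frac{nW(\varrho)}{\sqrt R}+\frac{M^2}{2\alpha R^{\alpha/2}}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho_z:=\varrho\mathbf 1_{B_R(z)}$ and $m_z:=\|\varrho_z\|_1\le M$, and let $\theta$ denote the left-hand side of \eqref{key}. If $m_z>0$, the function $\varrho_z((m_z/M)^{1/n}\,\cdot)$ lies in $X_M$. As $U\ge0$,
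\[
g\le\frac M{m_z}U(\varrho_z)-\Big(\frac M{m_z}\Big)^{2-\frac\alpha n}W(\varrho_z)\le\Big(\frac M{m_z}\Big)^{2-\frac\alpha n}\G(\varrho_z).
\]
Since $g<0$, it follows that $\G(\varrho_z)\ge g\theta\,m_z/M$, which is also true if $m_z=0$. We integrate this in $z$ and divide by $|B_R|$. By Fubini's theorem, $\int m_z\dd z=|B_R|M$ and $\int U(\varrho_z)\dd z=|B_R|U(\varrho)$. Treating $W(\varrho_z)$ in the same way, we obtain
\[
g\theta\le\G(\varrho)+\frac1{2\alpha}\iint\frac{\varrho(x)\varrho(y)}{|x-y|^\alpha}
\Big(1-\frac{|B_R(x)\cap B_R(y)|}{|B_R|}\Big)\dd x\dd y .
\]
The factor in parentheses is at most $\min\{1,n|x-y|/R\}$, because the intersection contains the ball of radius $(R-|x-y|)_+$ about $x$. Hence the pairs with $|x-y|\le\sqrt R$ contribute at most $nW(\varrho)/\sqrt R$, and the others at most $M^2/(2\alpha R^{\alpha/2})$. Dividing by $g<0$ gives \eqref{key}.
\end{proof}

\begin{lemma}\label{compact}
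Every minimizing sequence $(\varrho_j)\subset X_M$ has a subsequence that, after translations, converges in $L^1\cap L^{q_0}$ to a minimizer.
\end{lemma}

\begin{proof}
{\bf 1.} By Lemma \ref{neg} and \eqref{HLSv}, $W(\varrho_j)$ is bounded. By \eqref{key}, for each $\varepsilon\in(0,M/2]$ there is thus a radius $R_\varepsilon$ such that, for all large $j$, some ball of radius $R_\varepsilon$ carries $\varrho_j$-mass greater than $M-\varepsilon$. Translate $\varrho_j$ so that the ball for $\varepsilon=M/2$ is centered at the origin. Any two of these balls intersect, so the mass outside $B_{R_{M/2}+2R_\varepsilon}(0)$ is less than $\varepsilon$ for large $j$. The sequence is therefore tight. Along a subsequence, $\varrho_j$ converges to some $\bar\rho\in X_M$, both weakly in $L^q$ and against bounded continuous functions.

\smallskip
{\bf 2.} The products $\varrho_j(x)\varrho_j(y)$ then also converge against bounded continuous functions. So $W_\eta(\varrho_j)\to W_\eta(\bar\rho)$ for the truncated energies of Lemma \ref{trunc}, and \eqref{Weta} gives $W(\varrho_j)\to W(\bar\rho)$. The functional $U$ is convex and, by Fatou's lemma, lower semicontinuous on the nonnegative functions in $L^q$. Hence it is weakly lower semicontinuous. It follows that $\G(\bar\rho)=g$ and $U(\varrho_j)\to U(\bar\rho)$.

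\smallskip
{\bf 3.} Let $\Delta(r,s):=\frac12h(r)+\frac12h(s)-h(\frac{r+s}2)\ge0$. Since $\frac12(\varrho_j+\bar\rho)\rightharpoonup\bar\rho$, weak lower semicontinuity gives $\int\Delta(\varrho_j,\bar\rho)\dd x\to0$. Along a further subsequence, $\Delta(\varrho_j,\bar\rho)\to0$ a.e. By strict convexity, $\Delta(\cdot,s)$ is strictly decreasing on $[0,s]$ and strictly increasing on $[s,\infty)$. Hence $\varrho_j\to\bar\rho$ a.e. The masses are equal, so Scheff\'e's lemma gives convergence in $L^1$. Interpolation with the $L^q$ bound gives convergence in $L^{q_0}$.
\end{proof}

\subsection{Stability of the Minimizers}

\begin{proof}[Proof of Theorem \ref{stab}]
Minimizers exist by Lemma \ref{compact}. For any minimizer $\bar\rho$, identity \eqref{d} and inequality \eqref{HLS} give
\begin{equation}\label{sandwich}
E(t)-g\le\mathcal D(t;\bar\rho)\le E(t)-g+(1+C_{\rm H})\|\rho(t)-\bar\rho\|_{q_0}^2 .
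\end{equation}
By Lemma \ref{compact} again, there is $\delta\in(0,\varepsilon/2)$ such that every $\varrho\in X_M$ with $\G(\varrho)<g+\delta$ satisfies $(1+C_{\rm H})\|\varrho-\tilde\rho\|_{q_0}^2<\varepsilon/2$ for some minimizer $\tilde\rho$. Otherwise, some minimizing sequence would stay away from the translation-invariant set of minimizers.

Now let $\mathcal D(0;\bar\rho)<\delta$. For a.e.\ $t$, conservation of mass and \eqref{hb} show that $\rho(t)\in X_M$. Moreover, by the first inequality in \eqref{sandwich},
\[
\G(\rho(t))\le E(t)\le E(0)<g+\delta .
\]
Let $\bar\rho_t$ be the minimizer $\tilde\rho$ associated with $\varrho=\rho(t)$. The second inequality in \eqref{sandwich} gives $\mathcal D(t;\bar\rho_t)<\delta+\varepsilon/2<\varepsilon$.
\end{proof}

\subsection{The Relative Entropy Bound}

\begin{proof}[Proof of Theorem \ref{rel}]
Let $f:=\rho-\bar\rho$. All constants $C$ have the dependence stated in the theorem, and all estimates hold for $t=0$ and for a.e.\ $t>0$.

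\smallskip
{\bf 1.} We first show that $\E$ is bounded and that
\begin{equation}\label{coer}
\|f\|_1^2+\|f\|_q^2+\|\M\|_1^2\le C\E .
\end{equation}
By \eqref{EL}, $V=V_+-h'(\bar\rho)$ and $V_+\bar\rho=0$. The function $h''(r)=a_0\gamma r^{\gamma-2}$ is nonincreasing, so Taylor's formula gives
\[
h(\rho)-h(\bar\rho)+Vf\ge\frac{a_0\gamma}2(\rho+\bar\rho)^{\gamma-2}f^2+V_+\rho,
\]
where the right-hand side is $0$ if $\rho=\bar\rho=0$. In particular, $K\le\E$. Since $V\to\mu$ at infinity, $V\ge\mu/2$ outside a ball that contains the support of $\bar\rho$. H\"older's inequality now yields
\begin{equation}\label{holder}
\|f\|_\gamma^2\le C\|\rho+\bar\rho\|_\gamma^{2-\gamma}\,\E,\qquad \|f\|_1\le C\|f\|_\gamma+\frac2\mu\E .
\end{equation}
At $t=0$, these inequalities bound $\|\rho_0\|_\gamma$ and $M$, and hence $E(0)$, by $C$. As $\gamma>q$, \eqref{HLSv} gives $W(\rho)\le\frac12U(\rho)+C$. The energy inequality then shows that $K+U(\rho)\le C$. Since $V$ is bounded, $\E\le C$ as well. Estimate \eqref{coer} follows from \eqref{holder}, interpolation between $L^1$ and $L^\gamma$, and $\|\M\|_1^2\le2MK$.

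\smallskip
{\bf 2.} By \eqref{d}, the quantity $\E(t)-E(t)-W(f(t))=\mu(M-\|\bar\rho\|_1)-\G(\bar\rho)$ does not depend on $t$. The energy inequality therefore gives
\[
\E(t)\le\E(0)+W(f(t))-W(f(0)).
\]
By \eqref{Weta} and \eqref{coer}, we can fix $\eta>0$ such that $|W(f)-W_\eta(f)|\le\frac12\E$. With $y:=\sqrt{\E}$, we get
\[
y(t)^2\le3y(0)^2+2\big(W_\eta(f(t))-W_\eta(f(0))\big).
\]
For fixed $t$, take $\varphi:=-\Phi^\eta*(f(t)+f(0))$ in \eqref{cont}. Since $\Phi^\eta$ is even and has bounded gradient, \eqref{coer} yields
\[
2\big(W_\eta(f(t))-W_\eta(f(0))\big)=\int(\rho(t)-\rho_0)\varphi\dd x\le C\big(y(t)+y(0)\big)\int_0^ty\dd\tau .
\]
Hence $y(t)\le3y(0)+2C\int_0^ty\dd\tau$. This is trivial if $y(t)\le y(0)$, and otherwise follows on dividing by $y(t)$. Gr\"onwall's inequality completes the proof.
\end{proof}

\appendix
\section{Convolution Inequalities}\label{app}

The HLS inequality \cite[Theorem 4.3]{LL} gives a constant $C_{\rm H}=C_{\rm H}(n,\alpha)$ such that
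\begin{equation}\label{HLS}
0\le W(f)\le C_{\rm H}\|f\|_{q_0}^2\qquad\text{for all real }f\in L^{q_0}.
\end{equation}
The lower bound holds because $|x|^{-\alpha}=\Gamma(\frac\alpha2)^{-1}\int_0^\infty s^{\frac\alpha2-1}e^{-s|x|^2}\dd s$ and Gaussian kernels are positive definite. By H\"older's inequality, $\|f\|_{q_0}^2\le\|f\|_1^{1-\alpha/n}\|f\|_q^q$. There is thus a least constant $C_*<\infty$ such that
\begin{equation}\label{HLSv}
2\alpha W(\varrho)\le C_*\|\varrho\|_1^{1-\frac\alpha n}\|\varrho\|_q^q\qquad\text{for all }0\le\varrho\in L^1\cap L^q .
\end{equation}

\begin{lemma}\label{trunc}
Fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$. For $\eta>0$, set $\Phi^\eta(x):=\zeta(|x|/\eta)\Phi_\alpha(x)$ and $W_\eta(f):=-\frac12\int f\,\Phi^\eta*f\dd x$. Then $\Phi^\eta$ is smooth and even, $\Phi^\eta$ and $\nabla\Phi^\eta$ are bounded, and
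\begin{equation}\label{Weta}
|W(f)-W_\eta(f)|\le\omega(\eta)\|f\|_q^2\qquad\text{for all }f\in L^1\cap L^q,
\end{equation}
where $\omega(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Only \eqref{Weta} needs proof. The exponent $s:=\frac{n+\alpha}{2\alpha}$ satisfies $\frac1s+\frac2q=2$ and $1<s<\frac n\alpha$. Young's inequality \cite[Theorem 4.2]{LL} gives \eqref{Weta} with $\omega(\eta)=\frac12\|\Phi_\alpha\|_{L^s(B_\eta)}$, which tends to zero because $\alpha s<n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} H. Berestycki and T. Cazenave, Instabilit\'e des \'etats stationnaires dans les \'equations de Schr\"odinger et de Klein-Gordon non lin\'eaires, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 293 (1981), 489--492.

\bibitem{BB} S. Bian and J. Bu, The aggregation-diffusion equation with the intermediate exponent, arXiv:2306.16870.

\bibitem{BG} A. Burchard and Y. Guo, Compactness via symmetrization, \emph{J. Funct. Anal.} 214 (2004), 40--73.

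\bibitem{Cao} H. Cao, Expanding solutions to free boundary 3D spherically symmetric compressible Navier-Stokes-Poisson equations near the Lane-Emden stars, arXiv:2511.18339.

\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen, and D. Yuan, Nonlinear stability and instability of finite-energy solutions of the compressible Euler-Riesz equations with general pressure laws, arXiv:2607.26782.

\bibitem{CL} T. Cazenave and P.-L. Lions, Orbital stability of standing waves for some nonlinear Schr\"odinger equations, \emph{Comm. Math. Phys.} 85 (1982), 549--561.

\bibitem{Charles} S. R. Charles, Nonlinear stability and instability of rotating Riesz star solutions of the compressible Euler-Riesz equations, arXiv:2607.27925.

\bibitem{Chemin} J.-Y. Chemin, Dynamique des gaz \`a masse totale finie, \emph{Asymptotic Anal.} 3 (1990), 215--220.

\bibitem{CY} G.-Q. Chen and D. Yuan, Relative entropy methods for rotating stars in the compressible Euler-Riesz equations, arXiv:2611.11059.

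\bibitem{CW} L. Chen and J. Wang, Exact criterion for global existence and blow up to a degenerate Keller-Segel system, \emph{Doc. Math.} 19 (2014), 103--120.

\bibitem{CCL} M. Cheng, X. Cheng, and Z. Lin, Expanding solutions near unstable Lane-Emden stars, \emph{Comm. Math. Phys.} (2025); arXiv:2305.10218.

\bibitem{CLY} J. G. Conlon, E. H. Lieb, and H.-T. Yau, The $N^{7/5}$ law for charged bosons, \emph{Comm. Math. Phys.} 116 (1988), 417--448.

\bibitem{DLYY} Y. Deng, T.-P. Liu, T. Yang, and Z. Yao, Solutions of Euler-Poisson equations for gaseous stars, \emph{Arch. Ration. Mech. Anal.} 164 (2002), 261--285.

\bibitem{GS} G. M. Graf and D. Schenker, On the molecular limit of Coulomb gases, \emph{Comm. Math. Phys.} 174 (1995), 215--227.

\bibitem{HR} J. Holmer and S. Roudenko, A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation, \emph{Comm. Math. Phys.} 282 (2008), 435--467.

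\bibitem{Jang} J. Jang, Nonlinear instability theory of Lane-Emden stars, \emph{Comm. Pure Appl. Math.} 67 (2014), 1418--1465.

\bibitem{KM} C. E. Kenig and F. Merle, Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case, \emph{Invent. Math.} 166 (2006), 645--675.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{LS} T. Luo and J. Smoller, Existence and non-linear stability of rotating star solutions of the compressible Euler-Poisson equations, \emph{Arch. Ration. Mech. Anal.} 191 (2009), 447--496.

\bibitem{Rein} G. Rein, Non-linear stability of gaseous stars, \emph{Arch. Ration. Mech. Anal.} 168 (2003), 115--130.

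\bibitem{Visintin} A. Visintin, Strong convergence results related to strict convexity, \emph{Comm. Partial Differential Equations} 9 (1984), 439--466.

\end{thebibliography}
\end{document}
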